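# The Hilgert–Kobayashi–Mano–Möllers polynomials and operator for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilgert, Kobayashi, Mano and Möllers introduced orthogonal polynomials $M_j^{\mu,\ell}$, and more general functions $\Lambda_j^{\mu,\nu}$, as eigenfunctions of a fourth order operator. Outside the Laguerre case, completeness and the spectrum were known only for a discrete set of parameters, through representation theory. We show that a Hankel transform maps the $\Lambda_j^{\mu,\nu}$ to weighted Jacobi polynomials, and we prove the basis theorem and the Meijer $G$-transform formula in their optimal range. We find the Friedrichs spectrum and the deficiency indices for all real parameters, classify the polynomial eigenfunctions for all complex $\mu$, and locate the zeros. Finally, we show that every finite set of linear conditions at the origin produces a complete orthogonal system of polynomial eigenfunctions for the Laguerre weight.

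## 1. Introduction

### 1.1 Setting

Let $\theta=x\,d/dx$, $\widetilde I_\rho(x)=(x/2)^{-\rho}I_\rho(x)$ and $\widetilde K_\rho(x)=(x/2)^{-\rho}K_\rho(x)$. Define $\Lambda_j=\Lambda_j^{\mu,\nu}$ by
$$\sum_{j\ge0}\Lambda_j(x)t^j=(1-t)^{-\frac{\mu+\nu+2}2}\,\widetilde I_{\mu/2}\Big(\frac{tx}{1-t}\Big)\widetilde K_{\nu/2}\Big(\frac{x}{1-t}\Big).$$
Put $\lambda_j=j(j+\mu+1)$ and
$$D=x^{-2}\big((\theta+\mu)(\theta+\mu+\nu)-x^2\big)\big(\theta(\theta+\nu)-x^2\big).$$
This is the operator of [2] up to an additive constant, and $D\Lambda_j=4\lambda_j\Lambda_j$ by [2, Theorem 4.6]. For real $\mu,\nu$ let $\mathcal H=L^2(\mathbb R_+,x^{\mu+\nu+1}dx)$.

For $\nu=2\ell+1$ with $\ell\in\mathbb N_0$, the polynomials and the operator of [1] are given by
$$\Lambda_j(x)=\frac{2^\mu\Gamma(j+\frac{\mu+1}2)}{\Gamma(j+\mu+1)}x^{-\nu}e^{-x}M_j^{\mu,\ell}(2x),\qquad D\big(x^{-\nu}e^{-x}p(2x)\big)=4x^{-\nu}e^{-x}(\mathcal P_{\mu,\ell}\,p)(2x).\tag{1}$$
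For $\mu\ne-1,-2,\dots$ the polynomial $M_j^{\mu,\ell}$ has degree $j+\ell$, and $M_j^{\mu,0}$ is the Laguerre polynomial $L_j^\mu$.

Throughout,
$$\alpha=\tfrac{\mu+\nu}2,\qquad \beta=\tfrac{\mu-\nu}2,\qquad a=\alpha+1,\qquad b=\beta+1 .$$
A real pair $(\mu,\nu)$ is *admissible* if $\mu+2>|\nu|$, that is, if $a,b>0$.

### 1.2 Previous results

The main theorems of [1] state that the $M_j^{\mu,\ell}$

- are orthogonal for the weight $x^{\mu-2\ell}e^{-x}$ if $\mu>2\ell-1$;
- are the unique polynomial solutions of $\mathcal P_{\mu,\ell}\,p=\lambda_jp$, up to scalars, if $\mu\ge2\ell+1$;
- are complete and satisfy a $G$-transform identity if $\mu\ge 2\ell+1$ is an odd integer.

In [2] the $\Lambda_j$ are shown to be orthogonal for all admissible pairs. Completeness, the spectrum of $D$ and the $G$-transform identity are obtained there for integers $\mu\ge\nu\ge-1$ of equal parity, not both $-1$. Möllers [3] extended these results to the pairs attached to minimal representations of conformal groups of Jordan algebras, which again form a discrete set. Together with the classical Laguerre case $\nu=\pm1$, these are the best results we know.

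The problem of removing the integrality condition is raised in [2, Remark 2.2]. Under that condition, Kobayashi and Möllers [4] found an integral transform taking $\Lambda_j$ to a product of Gegenbauer polynomials.

### 1.3 New results

Define the Hankel transform and the $G$-transform by
$$\mathcal Fu(y)=\int_0^\infty (xy)^{-\alpha}J_\alpha(xy)\,u(x)\,x^{\mu+\nu+1}dx,$$
$$\mathcal Tu(x)=\frac1{2^{\mu+\nu+1}}\int_0^\infty G^{20}_{04}\Big(\big(\tfrac{xy}4\big)^2\,\Big|\,0,-\tfrac\nu2,-\tfrac\mu2,-\tfrac{\mu+\nu}2\Big)u(y)\,y^{\mu+\nu+1}dy .$$

**Theorem 1 (basis and transforms).** *Let $(\mu,\nu)$ be admissible.*

*(a) With $P_j^{(\alpha,\beta)}$ the Jacobi polynomial,*
$$\mathcal F\Lambda_j(y)=\frac{(-1)^j\,2^\alpha}{(1+y^2)^{\mu/2+1}}\,P_j^{(\alpha,\beta)}\Big(\frac{1-y^2}{1+y^2}\Big).$$

*(b) The $\Lambda_j$ form an orthogonal basis of $\mathcal H$.*

*(c) $\mathcal T\Lambda_j=(-1)^j\Lambda_j$, with an absolutely convergent integral.*

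*In particular, for every real $\mu>2\ell-1$ the $M_j^{\mu,\ell}$ form an orthogonal basis of $L^2(\mathbb R_+,x^{\mu-2\ell}e^{-x}dx)$ and satisfy the $G$-transform identity of [1].*

The range in (b) is optimal, since $\widetilde K_{\nu/2}\in\mathcal H$ only for admissible pairs.

**Theorem 2 (spectrum).** *Let $\mu,\nu$ be arbitrary real numbers. Put $\mu_*=\max(|\mu|,|\nu|)$ and $\nu_*=\min(|\mu|,|\nu|)$. Let $D_0$ be the operator $D$ on $C_c^\infty(\mathbb R_+)\subset\mathcal H$.*

*(a) $D_0$ is nonnegative. The spectrum of its Friedrichs extension consists of the simple eigenvalues*
$$(2j+\mu_*+1)^2-(\mu+1)^2,\qquad j\in\mathbb N_0,$$
*with eigenfunctions $x^{(\mu_*+\nu_*-\mu-\nu)/2}\Lambda_j^{\mu_*,\nu_*}$.*

*(b) Both deficiency indices of $D_0$ equal*
$$d=\mathbf 1_{|\mu+\nu|<2}+\mathbf 1_{|\mu-\nu|<2}.$$
*Thus $D_0$ is essentially self-adjoint if and only if $\big||\mu|-|\nu|\big|\ge2$. Every self-adjoint extension has compact resolvent.*

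*(c) If $d=0$, the only solutions of $Du=\lambda u$ in $\mathcal H$ are the multiples of those in (a). If $d>0$, there is a nonzero solution in $\mathcal H$ for every $\lambda\in\mathbb C$.*

By (c), when $\mu=|\nu|$, Theorem A of [2] must be read as a statement about the Friedrichs extension rather than about all square integrable solutions.

**Theorem 3 (all polynomial eigenfunctions).** *Let $\mu\in\mathbb C$ and $\ell\in\mathbb N_0$, and put*
$$Z=\{n\in\mathbb Z:\ n\ge-\ell,\ \ n(2n+\mu)(2n+\mu+2\ell+1)=0\}.$$
*The equation $\mathcal P_{\mu,\ell}\,p=\lambda p$ has a nonzero polynomial solution if and only if $\lambda=\lambda_j$ for an integer $j\ge\min Z$. The space of polynomial solutions then has dimension one, except in the following cases (with $i,k,r\in\mathbb N_0$), where it has dimension two:*

- *$\mu=-2k$ and $\lambda=\lambda_i$ with $i<k$;*
- *$\mu=-2k-1$ and $\lambda=r^2-k^2$ with $\min(k,\ell)<r\le\max(k,\ell)$.*

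So the uniqueness theorem of [1] holds for all complex $\mu\neq-1,-2,\dots$. For such $\mu$ the $M_j^{\mu,\ell}$ are the only polynomial eigenfunctions, unless $\mu\in\{2,4,\dots,2\ell\}$, when there are exactly $\mu/2$ more.

**Theorem 4 (zeros).** *Let $(\mu,\nu)$ be admissible. Then $\Lambda_j$ has exactly $j$ zeros in $\{\operatorname{Re}x\ge0,\ x\ne0\}$. They are positive and simple, and strictly interlace those of $\Lambda_{j+1}$. For $\mu>2\ell-1$, the polynomial $M_j^{\mu,\ell}$ has $j$ simple positive zeros, and its other $\ell$ zeros have negative real part.*

The case $j=0$ is Macdonald's theorem on the zeros of $K_\rho$ [12, §15.7].

For the last result, let $\gamma>-1$, $w=x^\gamma e^{-x}$ and $N\in\mathbb N$. Let $V$ be any subspace of $\mathbb R[x]$ containing $x^N\mathbb R[x]$. For each degree $n$ occurring in $V$, let $p_n\in V$ be the monic polynomial of degree $n$ that is orthogonal in $L^2(\mathbb R_+,w\,dx)$ to all elements of $V$ of lower degree. We show in §5 that the $M_j^{\mu,\ell}$ arise in this way, with $\gamma=\mu-2\ell$.

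**Theorem 5 (arbitrary conditions at the origin).**

*(a) The $p_n$ form an orthogonal basis of $L^2(\mathbb R_+,w\,dx)$, and $x^Np_n\in\operatorname{span}\{p_m:|m-n|\le N\}$.*

*(b) There are a differential operator $\mathcal D_V$ of finite order with coefficients in $\mathbb R[x,x^{-1}]$, symmetric on $V$, and a nonconstant polynomial $\phi$, such that $\mathcal D_Vp_n=\phi(n)p_n$ for every $p_n$. For all large $n$, $p_n$ is the unique monic polynomial solution of this equation.*

*(c) For $V=\{p:p'(0)=0\}$ one can take the fourth order operator*
$$\mathcal D_Vp=\frac1w\Big[(x^2wp'')''-2\Big(\big(\gamma+3+\tfrac x{\gamma+2}\big)wp'\Big)'\Big],\qquad \phi(n)=n\Big(n-1+\frac2{\gamma+2}\Big),$$
*and uniqueness holds for every $p_n$.*

For comparison, Laguerre–Sobolev polynomials with finite masses at the origin are known to be eigenfunctions of finite order operators when $\gamma$ is a nonnegative integer [8, 9]. Theorem 5 needs no integrality. Its families are Laguerre counterparts of the "exceptional Krall polynomials" of Kasman and Milson [10].

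**Credit for methods.** Generating an orthogonal system by applying polynomials in a skew-symmetric operator to one function is a known idea [6, 7]. Theorem 1(a) is in the spirit of the Fourier correspondence between Jacobi and continuous Hahn polynomials [5]. The proof of Theorem 5 combines the ansatz used in [8] with a Darboux factorization, as in [11]. No representation theory is used.

## 2. Preliminaries

Let $\nu$ be real. For $n\in\mathbb Z$ put
$$e_n(x)=(x/2)^{n-\nu/2}K_{n+\nu/2}(x),$$
so that $e_0=\widetilde K_{\nu/2}>0$ on $\mathbb R_+$. The Bessel relations $(\theta\mp\rho)K_\rho=-xK_{\rho\pm1}$ give
$$(\theta-2n)e_n=-2e_{n+1},\qquad(\theta+\nu)e_n=-\tfrac12x^2e_{n-1}.\tag{2}$$
With $S=x^{-2}\theta(\theta+\nu)-1$ we have
$$D=\big((\theta+\mu+2)(\theta+\mu+\nu+2)-x^2\big)S.\tag{3}$$

**Lemma 6.** *For $\mu\in\mathbb C$ and $n\in\mathbb Z$, put $\sigma_n=n(2n+\mu)(2n+\mu+\nu)$. Then*
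$$Se_n=-ne_{n-1},\qquad De_n=4\lambda_ne_n-\sigma_ne_{n-1}.$$

*Proof.* By (2), $x^2e_n=(\theta-2n)(\theta+\nu)e_n$. Hence $x^2Se_n=2n(\theta+\nu)e_n=-nx^2e_{n-1}$.

Put $c=\mu+2$ and $m=2n-2$. On $e_{n-1}$ the first factor in (3) acts as
$$(\theta+c)(\theta+c+\nu)-(\theta-m)(\theta+\nu)=(2c+m)(\theta-m)+(c+m)(c+m+\nu).$$
Now use $(\theta-m)e_{n-1}=-2e_n$ and multiply by $-n$. ∎

Let $E_j$ be the real span of $e_0,\dots,e_j$, with $E_{-1}=0$, and let $E=\bigcup_j E_j$. Since $e_n/e_0\sim(x/2)^n$ at infinity, $\dim E_j=j+1$. By (2), $E_j$ is also spanned by the $\theta^ke_0$ with $k\le j$.

The standard asymptotics of $K_\rho$ show that each $u\in E$ satisfies
$$|u(x)|\le C_u\,e_0(x/2)\qquad(x>0).\tag{4}$$
The function $x^ae_0$ decays exponentially at infinity. At $0$ it has exact order $x^{\min(a,b)}$, with an extra factor $|\log x|$ if $\nu=0$. So $e_0\in\mathcal H$ exactly for admissible pairs, and then $E\subset\mathcal H$. We also need the classical integral
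$$\int_0^\infty e_0(x)\,x^{2s-1}dx=4^{s-1}\Gamma(s)\Gamma(s-\tfrac\nu2),\qquad \operatorname{Re}s>\max(0,\tfrac\nu2).\tag{5}$$

Now let $(\mu,\nu)$ be admissible. Define polynomials $q_j$ by $q_0=1$, $q_1(z)=z$ and
$$(j+1)(j+\mu+1)\,q_{j+1}=(2j+\mu+1)\,z\,q_j+(j+\alpha)(j+\beta)\,q_{j-1}\qquad(j\ge1).\tag{6}$$
All the numerical coefficients in (6) are positive. Hence $q_j$ has degree $j$, satisfies $q_j(-z)=(-1)^jq_j(z)$, and is positive for $z>0$.

The generating function gives $\Lambda_0=e_0/\Gamma(\frac\mu2+1)$ and $\Lambda_1=(\theta+a)\Lambda_0$. By [2, Theorem F(1)], the $\Lambda_j$ satisfy (6) with $z$ replaced by $\theta+a$. Therefore
$$\Lambda_j=q_j(\theta+a)\Lambda_0,\qquad E_j=\operatorname{span}(\Lambda_0,\dots,\Lambda_j).\tag{7}$$

## 3. Proof of Theorem 1

**(a) and (b).** Since $\alpha>-1$ and $\mu+\nu+1=2\alpha+1$, the Hankel transform $\mathcal F$ is unitary on $\mathcal H$. For $u\in E$ its defining integral converges absolutely by (4). Integration by parts gives
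$$\mathcal F(\theta+a)u=-(\theta+a)\mathcal Fu.\tag{8}$$

For a function $q$ on $(-1,1)$ put
$$Uq(y)=2^\alpha(1+y^2)^{-\mu/2-1}q(t),\qquad t=\frac{1-y^2}{1+y^2}.$$
Let $\varpi(t)=(1-t)^\alpha(1+t)^\beta$. Then
$$\varpi(t)\,|dt|=2^{\mu+2}y^{2\alpha+1}(1+y^2)^{-\mu-2}dy,$$
so $U$ is a constant multiple of a unitary map from $L^2(\varpi\,dt)$ onto $\mathcal H$. From $\theta t=-(1-t^2)$ and $\theta\log(1+y^2)=1-t$ we get
$$(\theta+a)U=UR,\qquad R=-(1-t^2)\frac d{dt}+\frac{(\mu+2)t+\nu}2.\tag{9}$$

For $0<y<1$, insert the series
$$(xy)^{-\alpha}J_\alpha(xy)=2^{-\alpha}\sum_{k\ge0}\frac{(-1)^k(xy/2)^{2k}}{k!\,\Gamma(a+k)}$$
into $\mathcal F\Lambda_0$. Termwise integration by (5) converges absolutely and gives
$$\mathcal F\Lambda_0(y)=2^\alpha\sum_{k\ge0}\frac{(\frac\mu2+1)_k}{k!}(-y^2)^k=(U1)(y).$$
Both sides are real analytic, so $\mathcal F\Lambda_0=U1$ on $\mathbb R_+$. By (7), (8), (9) and the parity of $q_j$,
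$$\mathcal F\Lambda_j=(-1)^j\,U\big(q_j(R)1\big).$$

It remains to show that $q_j(R)1=P_j$, where $P_j=P_j^{(\alpha,\beta)}$. We have $P_0=1$ and $P_1=R1$. The operator $R$ is skew-symmetric on polynomials, because
$$(q\,Rp+p\,Rq)\,\varpi=-\big((1-t^2)\varpi\,pq\big)'.$$
Also $Rt^j=(j+\frac\mu2+1)t^{j+1}+\text{lower terms}$. The leading coefficient and squared norm of $P_j$ are [13, Ch. IV]
$$k_j=\frac{(j+\mu+1)_j}{2^jj!},\qquad h_j=\frac{2^{\mu+1}\Gamma(j+a)\Gamma(j+b)}{(2j+\mu+1)\,j!\,\Gamma(j+\mu+1)},$$
where the denominator of $h_0$ is read as $\Gamma(\mu+2)$. Put $\kappa_j=(j+\frac\mu2+1)k_j/k_{j+1}$. For $j\ge1$, skew-symmetry gives
$$RP_j=\kappa_jP_{j+1}-\kappa_{j-1}\frac{h_j}{h_{j-1}}P_{j-1}=\frac{(j+1)(j+\mu+1)P_{j+1}-(j+\alpha)(j+\beta)P_{j-1}}{2j+\mu+1}.$$
This is (6), which proves (a). The Jacobi polynomials form an orthogonal basis of $L^2(\varpi\,dt)$, so (b) follows.

**(c)** Choose $c$ with $\max(0,\frac\nu2)<c<\min(a,a-\frac\nu2)$. This is possible because the two bounds differ by $\min(a,b)>0$. Let $\mathcal C$ be the positively oriented boundary of the half-strip $\{\operatorname{Re}s<c,\ |\operatorname{Im}s|<1\}$. By the definition of the $G$-function,
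$$G^{20}_{04}\big(z\,\big|\,0,-\tfrac\nu2,-\tfrac\mu2,-\tfrac{\mu+\nu}2\big)=\frac1{2\pi i}\int_{\mathcal C}\frac{\Gamma(s)\Gamma(s-\frac\nu2)}{\Gamma(a-s)\Gamma(a-\frac\nu2-s)}z^{-s}ds .$$
Inverting (5) and bending the contour gives
$$e_0(x)=\frac1{4\pi i}\int_{\mathcal C}\Gamma(s)\Gamma(s-\tfrac\nu2)(x/2)^{-2s}ds.$$

Let $u=q(\theta+a)e_0$ with $q$ a real polynomial. By (5) and integration by parts, for $s\in\mathcal C$,
$$\int_0^\infty u(y)\,y^{2a-2s-1}dy=q(2s-a)\,4^{a-s-1}\,\Gamma(a-s)\Gamma(a-\tfrac\nu2-s).$$
By (4) and (5), the integral of the absolute value is at most
$$C\,16^{|s|}\,\Gamma(a-\operatorname{Re}s)\,\Gamma(a-\tfrac\nu2-\operatorname{Re}s).$$
On $\mathcal C$ this product of gamma functions is at most a constant times $|\Gamma(a-s)\Gamma(a-\frac\nu2-s)|$. Moreover $\Gamma(s)\Gamma(s-\frac\nu2)$ decays faster than any exponential along $\mathcal C$. So Fubini's theorem applies, and
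$$\mathcal Tu(x)=\frac1{4\pi i}\int_{\mathcal C}q(2s-a)\Gamma(s)\Gamma(s-\tfrac\nu2)(x/2)^{-2s}ds=q(-\theta-a)e_0(x).$$
Taking $q=q_j$ proves (c). The statements about $M_j^{\mu,\ell}$ follow from (1). ∎

## 4. Proof of Theorem 2

**Reduction.** Multiplication by $x^a$ maps $\mathcal H$ unitarily onto $L^2(dx/x)$. Put
$$A=x^{a+1}Sx^{-a}=x^{-1}\big((\theta-a)(\theta-b)-x^2\big).$$
Its formal adjoint in $L^2(dx/x)$ is $A^+=\big((\theta+a)(\theta+b)-x^2\big)x^{-1}$. By (3), $x^aDx^{-a}=A^+A$, so $D_0\ge0$. Expanding the product gives
$$A^+A+(\mu+1)^2=x^{-1}(\theta^2-\alpha^2)(\theta^2-\beta^2)x^{-1}-2\theta^2+x^2+\alpha^2+\beta^2-1.\tag{10}$$
The right side depends only on the unordered pair $\{\alpha^2,\beta^2\}$. This pair, and hence $d$, is unchanged when $(\mu,\nu)$ is replaced by $(\mu_*,\nu_*)$. We may therefore assume $\mu\ge\nu\ge0$. Such a pair is admissible.

**(a)** The function $f=x^a\Lambda_j$ is an eigenfunction of the adjoint of $A^+A|_{C_c^\infty}$. By Theorem 1(b), it suffices to show that $f$ lies in the closure of $C_c^\infty$ for the form norm $(\|Af\|^2+\|f\|^2)^{1/2}$. Note that $Af=x^{a+1}S\Lambda_j\in L^2(dx/x)$, since $S\Lambda_j\in E$.

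Write $f=xg$, so that $Af=\big((\theta-\alpha)(\theta-\beta)-x^2\big)g$. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\chi_r(x)=\chi(r^{-1}\log x)$. Then
$$A(\chi_rf)-\chi_rAf=(\theta^2\chi_r)\,g+(\theta\chi_r)\,(2\theta-\mu)g.$$
If $\mu>0$, then $g$ and $\theta g$ are bounded, by (4). If $\mu=\nu=0$, then $g=O(1+|\log x|)$, and $\theta g$ is bounded because it is a combination of the $e_n$ with $n\ge1$.

In both cases the right side is $O(1/r)$ and is supported on a set of $dx/x$-measure $O(r)$. Hence $\chi_rf\to f$ and $A(\chi_rf)\to Af$ in $L^2(dx/x)$ as $r\to\infty$. This proves (a).

**(b)** Fix $\lambda\notin\mathbb R$. Let $d_0$ and $d_\infty$ be the dimensions of the spaces of solutions of $A^+Af=\lambda f$ that are square integrable near $0$ and near $\infty$. For a real symmetric operator of order four, both deficiency indices equal $d_0+d_\infty-4$ [14, §4].

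By (10), the point $0$ is a regular singularity with exponents $1\pm\alpha$ and $1\pm\beta$. There is a basis of solutions with leading terms $x^s(\log x)^k$, where $s$ is an exponent and $k$ is less than its multiplicity. A combination of these lies in $L^2(dx/x)$ near $0$ exactly when it involves only exponents $s>0$. Thus
$$d_0=2+\mathbf 1_{|\alpha|<1}+\mathbf 1_{|\beta|<1}=2+d.$$

Near infinity, after division by $x^2$, the equation reads
$$f^{(4)}-2f''+f=\sum_{k=0}^3O(1/x)f^{(k)}.$$
So $F=(f,f',f'',f''')$ solves a first order system whose matrix tends to one with eigenvalues $1,1,-1,-1$. By Perron's theorem [15, Ch. X, §11], $|F|$ decays exponentially on a two-dimensional space of solutions and grows exponentially for all other solutions. Since the coefficients are bounded, the interior estimate $|F(x)|\le C\|f\|_{L^2(x,x+1)}$ holds uniformly for $x\ge1$. The growing solutions are therefore not square integrable, and $d_\infty=2$.

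The Friedrichs extension has compact resolvent by (a). The resolvent of any other self-adjoint extension differs from it by an operator of finite rank.

**(c)** The solutions in $\mathcal H$ form $\ker(D_0^*-\lambda)$. If $d=0$, then $D_0^*$ is the Friedrichs extension. If $d>0$, this kernel has dimension $d$ when $\lambda$ is in the resolvent set of the Friedrichs extension, and contains an eigenfunction otherwise. ∎

## 5. Proof of Theorem 3

Let $\nu=2\ell+1$. Introduce the monic reverse Bessel polynomials
$$B_m(x)=\sum_{k=0}^m\frac{(2m-k)!}{k!\,(m-k)!}x^k\quad(m\ge0),$$
and put $B_{-1}(x)=1/x$. The closed form of $K_{m+1/2}$ [12, §3.71] gives
$$e_n(x)=4^{-n}\sqrt\pi\,x^{-\nu}e^{-x}B_{\ell+n}(2x)\qquad(n\ge-\ell-1).$$
By (1) and Lemma 6,
$$\mathcal P_{\mu,\ell}B_{\ell+n}=\lambda_nB_{\ell+n}-\sigma_nB_{\ell+n-1}\qquad(n\ge-\ell),\tag{11}$$
and $Z=\{n\ge-\ell:\sigma_n=0\}$.

Write a polynomial as $p=\sum_{n\ge-\ell}c_nB_{\ell+n}$ and set $c_{-\ell-1}=0$. The equation $\mathcal P_{\mu,\ell}\,p=\lambda p$ is equivalent to
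$$(\lambda_n-\lambda)c_n=\sigma_{n+1}c_{n+1}\qquad(n\ge-\ell-1).\tag{12}$$
For a nonzero solution, the lowest index with $c_n\neq0$ lies in $Z$, and the highest such index $j$ satisfies $\lambda_j=\lambda$.

Conversely, let $m\in Z$ and $j\ge m$. By (11), the span of the $B_{\ell+n}$ with $m\le n\le j$ is invariant, and the operator is triangular on it with diagonal $\lambda_m,\dots,\lambda_j$. This proves the first assertion.

The quadratic $n\mapsto\lambda_n$ takes each value at most twice, so the solution space has dimension at most two. Dimension two requires
$$\lambda=\lambda_i=\lambda_j,\qquad \min Z\le i<j,\qquad i+j=-\mu-1.\tag{13}$$
Assume (13). A solution with highest index $i$ exists by the previous paragraph. If there is one with highest index $j$, then (12) for $n=j-1,\dots,i$ forces $\sigma_{i+1}\cdots\sigma_j=0$. Conversely, if $m\in Z\cap(i,j]$, the invariant span for $m\le n\le j$ contains such a solution. So the dimension is two exactly when (13) holds and $Z\cap(i,j]\ne\emptyset$.

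Condition (13) forces $\mu\in\mathbb Z$, and there are three cases.

- If $\mu\ge0$, then $\min Z\ge-\mu/2$. Hence $i+j>-\mu$, and (13) is impossible.
- If $\mu=-2k<0$, then $Z=\{0,k\}$. Here (13) means $0\le i<k$ and $j=2k-1-i$, so $k\in(i,j]$ always.
- If $\mu=-2k-1$ with $k\ge0$, then $Z=\{0,k-\ell\}$, $(i,j)=(k-r,k+r)$ and $\lambda=r^2-k^2$. The condition $\min Z\le i$ means $r\le\max(k,\ell)$. The condition $Z\cap(i,j]\neq\emptyset$ means $r>\min(k,\ell)$. ∎

**Remark.** For $\mu>2\ell-1$, (7) shows that the $M_j^{\mu,\ell}$ span $V_\ell=\operatorname{span}\{B_m:m\ge\ell\}$. From (2) we get $B_{m+1}=(4m+2)B_m+x^2B_{m-1}$. Thus $x^2V_{\ell-1}\subset V_\ell$ for $\ell\ge1$, and $x^{2\ell}\mathbb R[x]\subset V_\ell$. Up to normalization, the $M_j^{\mu,\ell}$ are therefore the polynomials of Theorem 5 for $V=V_\ell$ and $\gamma=\mu-2\ell$.

## 6. Proof of Theorem 4

The generating function gives $\Lambda_j^{\mu,-\nu}=(x/2)^\nu\Lambda_j^{\mu,\nu}$, so we assume $\nu\ge0$. Zeros are counted with multiplicity.

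**Step 1: a nonzero $u\in E_j$ has at most $j$ positive zeros.** This is clear for $u\in E_0$. Let $u\in E_j\setminus E_0$ have at least $m$ positive zeros. By Rolle's theorem,
$$\omega=x^{\nu+1}e_0^2\,(u/e_0)'$$
has at least $m-1$. Since $\omega\to0$ at infinity, $\omega'$ also has at least $m-1$. As $Se_0=0$, we have $\omega'=x^{\nu+1}e_0\,Su$. By Lemma 6, $Su$ is a nonzero element of $E_{j-1}$. Induction gives $m-1\le j-1$.

**Step 2: the positive zeros.** A nonzero $u\in E$ orthogonal to $E_{j-1}$ changes sign at least $j$ times. Indeed, suppose it changes sign at exactly $m<j$ points, and choose a nonzero $v\in E_m$ vanishing at them. By Step 1 these zeros of $v$ are simple and $v$ has no others. Then $uv$ has constant sign, contradicting $u\perp v$.

Hence $\Lambda_j$ has exactly $j$ positive zeros, all simple. A nontrivial real combination of $\Lambda_j$ and $\Lambda_{j+1}$ has at least $j$ sign changes and at most $j+1$ zeros, so it has no multiple zero. The Wronskian of $\Lambda_j$ and $\Lambda_{j+1}$ therefore never vanishes on $\mathbb R_+$. This gives strict interlacing.

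By Macdonald's theorem we may now assume $j\ge1$. Then $\lambda_j>0$, since $\mu>-2$.

**Step 3: there are no zeros on the imaginary axis.** For $y>0$, $e_0(iy)$ is a nonzero constant multiple of $y^{-\nu/2}(J_{\nu/2}(y)-iY_{\nu/2}(y))$. By (7), $\Lambda_j(iy)$ is a nonzero constant multiple of $u_1-iu_2$, where
$$u_1=q_j(\theta+a)\big(y^{-\nu/2}J_{\nu/2}\big),\qquad u_2=q_j(\theta+a)\big(y^{-\nu/2}Y_{\nu/2}\big)$$
are real. Suppose $\Lambda_j(iy_0)=0$ with $y_0>0$. Then $u_1(y_0)=u_2(y_0)=0$, so some nontrivial real combination $u$ satisfies $u(y_0)=u'(y_0)=0$.

We have $u=q_j(\theta+a)v$, where $v\not\equiv0$ solves $\hat Sv=0$ for $\hat S=y^{-2}\theta(\theta+\nu)+1$. For any polynomial $p$, the identity $(\hat S-1)p(\theta)=p(\theta+2)(\hat S-1)$ gives
$$\hat S\,p(\theta)v=\big(p(\theta)-p(\theta+2)\big)v.\tag{14}$$
The polynomial on the right has degree exactly $\deg p-1$ when $\deg p\ge1$. So $\hat S^ju$ is a nonzero multiple of $v$, and $u\not\equiv0$.

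Put $f=y^au$ and $g=y^a\hat Su$. The definition of $\hat S$, and the equation $D\Lambda_j=4\lambda_j\Lambda_j$ in the form (3) at $x=iy$, give
$$\big((\theta-a)(\theta-b)+y^2\big)f=y^2g,\qquad\big((\theta+a)(\theta+b)+y^2\big)g=-4\lambda_jf.$$
Multiply the second equation by $f$ and the first by $g$, and subtract:
$$\theta\big(f\,\theta g-g\,\theta f+(a+b)fg\big)=-4\lambda_jf^2-y^2g^2.$$
The bracket vanishes at $y_0$, because $f$ and $\theta f$ do. It also tends to $0$ as $y\to0$, because by (14) each of $f,\theta f,g,\theta g$ is $O(y^b|\log y|)$. Integrating over $(0,y_0)$ against $dy/y$ gives $f=0$ on that interval. By analyticity $u\equiv0$, a contradiction. Complex conjugation handles the lower half-axis.

**Step 4: counting.** Let $(\mu,\nu)$ vary in the convex set $\Omega=\{\mu+2>\nu>0\}$. By (2) and (7), $\Lambda_j=\sum_{n\le j}c_ne_n$, where the $c_n$ are continuous on $\Omega$ and $c_j\ne0$.

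The asymptotics
$$K_\rho(x)\sim\sqrt{\pi/(2x)}\,e^{-x}\quad(x\to\infty),\qquad (x/2)^\rho K_\rho(x)\to\tfrac12\Gamma(\rho)\quad(x\to0)$$
are uniform for $\operatorname{Re}x\ge0$ and $\rho$ in compact subsets of $(0,\infty)$. The first gives $\Lambda_j/e_j\to c_j$ as $x\to\infty$. The second, with $(\theta+\nu)e_n=(2n+\nu)e_n-2e_{n+1}$, gives $x^\nu(\theta+\nu)u\to0$ as $x\to0$ for $u\in E$. Since $a-\nu=b$, it follows that
$$\lim_{x\to0}\,(x/2)^\nu\Lambda_j(x)=\frac{q_j(b)\,\Gamma(\nu/2)}{2\,\Gamma(\frac\mu2+1)}>0.\tag{15}$$

Both limits are locally uniform on $\Omega$. So, locally in the parameters, the zeros in the closed right half-plane stay in a fixed annulus. By Step 3 they avoid the imaginary axis. By the argument principle their number is constant on $\Omega$.

At $\mu=\nu=1$, $\Lambda_j$ is a multiple of $x^{-1}e^{-x}L_j^1(2x)$, so this number is $j$. By Step 2 all these zeros are positive. For $\nu=0$, let $\nu\downarrow0$ and apply Hurwitz's theorem in the two open quadrants.

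Finally, $M_j^{\mu,\ell}$ has degree $j+\ell$ and does not vanish at $0$, by (15). This gives the last assertion. ∎

## 7. Proof of Theorem 5

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(w\,dx)$, and $\partial=d/dx$.

**(a)** If $f\perp x^N\mathbb R[x]$, then $x^{-N}f$ is orthogonal to all polynomials in $L^2(x^{\gamma+2N}e^{-x}dx)$. By completeness of the Laguerre polynomials, $f=0$. Multiplication by $x^N$ preserves $V$, is symmetric and raises degrees by $N$. This gives the recurrence.

**(b)** Let $L_n=L_n^\gamma$ and $Q=-x\partial^2-(\gamma+1-x)\partial$, so that $QL_n=nL_n$. We use the formulas
$$(\partial^kL_n)(0)=L_n(0)\frac{(-n)_k}{(\gamma+1)_k},\qquad \langle\partial^iL_n,x^k\rangle=(-1)^i\,\Gamma(\gamma+k+1)\,[t^{n-i}](1-t)^{k-i}.\tag{16}$$
The first comes from the power series of $L_n$. The second follows from $\partial^iL_n=(-1)^iL_{n-i}^{\gamma+i}$ by integrating the Laguerre generating function. The coefficient $[t^{n-i}](1-t)^{k-i}$ vanishes for $i\le k<n$. For $k<i\le n$ it equals $\binom{n-k-1}{i-k-1}$, which is a polynomial in $n$.

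*An operator from the Laguerre polynomials to the $p_n$.* Write $V=V'\oplus x^N\mathbb R[x]$, where $V'$ consists of the elements of $V$ of degree less than $N$. Consider
$$v_n=\sum_{i=0}^Nr_i(n)\,\partial^iL_n .$$
The condition $v_n\in V$ amounts to $N-\dim V'$ linear equations on the Taylor coefficients of order less than $N$. After division by $L_n(0)\ne0$, these are equations in the $r_i(n)$ with coefficients polynomial in $n$. For $n\ge N$, the condition $v_n\perp V'$ gives $\dim V'$ further such equations, by (16).

We thus have $N$ homogeneous equations over $\mathbb R[n]$ in $N+1$ unknowns. Fix a nonzero solution $(r_0,\dots,r_N)\in\mathbb R[n]^{N+1}$. Then $v_n\in V$ for all $n\ge0$.

For $n\ge N$, the polynomial $v_n$ is orthogonal to $V'$, and by (16) to $x^k$ for $N\le k<n$. Hence $v_n=c_np_n$ for some $c_n\in\mathbb R$. Moreover $c_n\ne0$ for large $n$, because $L_n,\partial L_n,\dots,\partial^NL_n$ are linearly independent.

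The differential operator $W=\sum_i\partial^i\,r_i(Q)$ has polynomial coefficients and satisfies $WL_n=v_n$. In particular it maps $\mathbb R[x]$ into $V$.

*Its adjoint.* Let $W^+$ be the formal adjoint of $W$ for the weight $w$. Its coefficients lie in $\mathbb R[x,x^{-1}]$. For $p\in V$ we have $\langle p,v_n\rangle=0$ for large $n$. So
$$q=\sum_n\frac{\langle p,v_n\rangle}{\|L_n\|^2}L_n$$
is a polynomial, and $\langle p,Wh\rangle=\langle q,h\rangle$ for every polynomial $h$.

Take $h=x^M(W^+p-q)$, with $M$ so large that $h$ is a polynomial and integration by parts produces no boundary terms. Then
$$\int_0^\infty x^M(W^+p-q)^2\,w\,dx=0,$$
so $W^+p=q$.

It follows that $WW^+$ and $\mathcal D_V:=WQW^+$ preserve $V$ and are symmetric on it. For $n\ge N$ we have $\langle p_n,v_m\rangle=0$ whenever $m\ne n$. Therefore
$$WW^+p_n=\psi_np_n,\qquad\mathcal D_Vp_n=n\psi_np_n,\qquad\psi_n=c_n^2\|p_n\|^2/\|L_n\|^2.$$

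*The eigenvalues and the low degrees.* Each of these two operators is a finite sum $\sum_kx^kg_k(\theta)$ with polynomials $g_k$. Compare leading terms on $p_n$ for large $n$. This shows that the largest $k$ occurring is $0$, and that the eigenvalue is $g_0(n)$. Hence $\psi_n$ agrees for large $n$ with a nonzero polynomial $\psi(n)$, and $\phi(n)=n\psi(n)$ is nonconstant. For every $m\ge0$,
$$\mathcal D_Vx^m=\phi(m)x^m+\text{lower powers}.\tag{17}$$

By (17), $\mathcal D_V$ preserves the filtration of $V$ by degree. Since it is symmetric on $V$, we get $\mathcal D_Vp_n=\phi(n)p_n$ for every degree $n$ occurring in $V$.

By (17) again, a polynomial eigenfunction of degree $m$ has eigenvalue $\phi(m)$. For large $n$, the equation $\phi(m)=\phi(n)$ with $m\in\mathbb N_0$ forces $m=n$. This gives uniqueness.

**(c)** For the stated operator, direct computation gives
$$\mathcal D_Vx^n=\phi(n)x^n+2n\Big[\gamma+3-(n+\gamma)\Big(n-1+\frac1{\gamma+2}\Big)\Big]x^{n-1}+n(n-3)(n+\gamma-1)(n+\gamma+2)x^{n-2}.$$
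All three coefficients vanish at $n=0$, the second vanishes at $n=2$, and the third at $n=3$. So $V=\operatorname{span}\{1,x^2,x^3,\dots\}$ is invariant.

For $p,q\in V$, the boundary terms $(x^2wp'')'q$, $x^2wp''q'$ and $wp'q$ are $O(x^{\gamma+1})$ at $0$. Hence $\mathcal D_V$ is symmetric on $V$, and $\mathcal D_Vp_n=\phi(n)p_n$ as in (b). Since $\phi$ is strictly increasing on $\mathbb N_0$, uniqueness holds for every $p_n$. ∎
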